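# A short self-contained proof of the Burghelea–Dey formulas for circle-valued maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burghelea and Dey expressed the Betti numbers of the source and fibres of a tame map $X\to S^1$ in terms of bar codes and Jordan cells. Their proof rests on the classification of representations of quivers of type $\tilde A$, which they quote. We give a complete proof, over any field, that quotes no representation theory. The classification is replaced by one short lemma: the shortest chain of vectors that comes to an end is a direct summand, and a dual chain of functionals cuts out a complement.

## 1. The theorem and its earlier proofs

Fix a field $\kappa$. Homology is singular homology with coefficients in $\kappa$.

### Representations

A *representation* consists of finite-dimensional vector spaces $V_x$, indexed by $x\in\mathbb Z/2m$, and linear maps
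$$V_{x-1}\xleftarrow{\ \beta\ }V_x\xrightarrow{\ \alpha\ }V_{x+1}\qquad(x\text{ odd}).$$
We regard it as a pair of maps between graded spaces,
$$\alpha,\beta:E\to W,\qquad E=\bigoplus_{x\text{ odd}}V_x,\qquad W=\bigoplus_{x\text{ even}}V_x.$$
Two kinds of representation will occur.

* **Bars.** Let $I\subset\mathbb Z$ be a nonempty finite interval, considered up to translation by $2m\mathbb Z$. The bar $B(I)$ has a basis $(b_y)_{y\in I}$, with $b_y$ in degree $y$ mod $2m$. For odd $y\in I$ we put $\alpha b_y=b_{y+1}$ and $\beta b_y=b_{y-1}$, where $b_z=0$ for $z\notin I$. An end of $I$ is *closed* if it is even and *open* if it is odd. The bar is closed, or open, if both its ends are.

* **Invertible representations.** These have $\alpha$ and $\beta$ bijective. The *monodromy* is $T=(\beta^{-1}\alpha)^m|_{V_1}$. Transporting a basis around the cycle makes all maps but one the identity, so the conjugacy class of $T$ determines the representation. Its *Jordan cells* are the pairs $(\lambda,k)$ giving the eigenvalues and sizes of the Jordan blocks of $T$ over $\bar\kappa$.

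**Theorem A** (Donovan–Freislich [DF], Nazarova [N]). *Every representation is a direct sum of bars and an invertible representation. The multiset of bars and the conjugacy class of the monodromy are unique.*

### Tame maps

For $f:X\to S^1=\mathbb R/2\pi\mathbb Z$, write $X_U=f^{-1}(U)$. We call a continuous map $f$ *tame* if there is a finite set $S$ of critical values such that:

* **(T1)** Each $s\in S$ has an arc neighbourhood $U$, containing no other point of $S$, for which $X_s\subset X_U$ is a homotopy equivalence.
* **(T2)** Each point outside $S$ has a neighbourhood $U$ over which $f$ is fibre-homotopy equivalent to a projection $F\times U\to U$.
* **(T3)** Each $H_r(X_\theta)$ is finite-dimensional.

This is the setting of [BD, §2], where (T3) and the smallness of $U$ in (T1) are implicit. We do not need their assumption that $f$ is proper. If $S$ is empty, add any point to it.

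Let $s_i$ ($i\in\mathbb Z$) be the increasing lifts of $S$ to $\mathbb R$, so that $s_{i+m}=s_i+2\pi$. Choose $t_i\in(s_{i-1},s_i)$. The representation $\rho_r$ has
$$V_{2i-1}=H_r(X_{t_i}),\qquad V_{2i}=H_r(X_{s_i}).$$
Its maps are induced by including nearby regular fibres into a neighbourhood of a critical fibre (see §3). Let $\mathcal B_r$ and $\mathcal J_r$ be its multisets of bars and Jordan cells. They are empty for $r=-1$.

To recover the real intervals of [BD], put $c_{2i}=\{s_i\}$ and $c_{2i-1}=(s_{i-1},s_i)$, and draw $I$ as $\bigcup_{y\in I}c_y$. Then $B(I)$ is their "spiral" representation. Let $n_\theta(I)$ be the number of points of this real interval that are congruent to $\theta$ mod $2\pi$. If $\theta\in c_x$, then $n_\theta(I)=\dim B(I)_x$.

**Theorem B** ([BD, Theorems 3.1 and 3.2, Proposition 3.3]). *Let $f$ be tame, and let $u_r$ be the number of cells in $\mathcal J_r$ with $\lambda=1$. For every $r\ge0$ and every $\theta$,*
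$$\dim H_r(X_\theta)=\sum_{I\in\mathcal B_r}n_\theta(I)+\sum_{(\lambda,k)\in\mathcal J_r}k,\tag{1}$$
$$\dim H_r(X)=\#\{I\in\mathcal B_r\text{ closed}\}+\#\{I\in\mathcal B_{r-1}\text{ open}\}+u_r+u_{r-1},\tag{2}$$
$$\operatorname{rank}\big(H_r(X_\theta)\to H_r(X)\big)=\#\{I\in\mathcal B_r\text{ closed}:n_\theta(I)\ne0\}+u_r.\tag{3}$$

### Earlier proofs

Burghelea and Dey quote Theorem A, replace $X$ by an iterated mapping torus, apply Mayer–Vietoris, and use tables of dimensions for the indecomposable representations. Burghelea and Haller [BH1, BH2] extend the formulas to twisted and Novikov homology, starting from the same classification. The main difficulty thus lies in Theorem A, for which the following routes are known.

1. Reduce an indecomposable representation to a cycle of length two, and then use the classifications of Kronecker and of Dobrovol'skaya–Ponomarev. See the account in [S].
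2. Carry out a staircase reduction of the matrices around the cycle, as Sergeichuk [S] does over $\mathbb C$.
3. Lift to the real line and apply the interval decomposition theorem there. Then find a bounded interval summand, and descend to the circle using a description of the endomorphism algebra of a bar. This is Guillermou's proof for constructible sheaves [G, §4.3], and it is the most economical earlier proof I know.

### What is new

The contribution is the proof of Lemma 1 below, which splits off a bar directly. It uses no covering space, endomorphism algebra or matrix reduction. It does not use the theorems of Gabriel, Kronecker or Krull–Schmidt. With it, Theorems A and B follow from elementary linear algebra and the basic properties of singular homology. The Jordan form is needed only to name the cells.

Several ingredients have precedents.

* The subspaces $K_j$ below are the Wong sequence of matrix pencil theory [W, BT].
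* Splitting off a chain by a triangular pairing with a dual chain is Pták's method for the Jordan form [P, dB]. Holtz [H] extended it to contragredient pairs of matrices. Kozlov [K] extracts one block at a time for pairs of skew-symmetric forms.
* Section 3 is the Mayer–Vietoris argument of [BD], carried out on $X$ itself.

The step I have not found elsewhere is to stop the Wong sequence at its *first* failure. This one choice produces the bar, guarantees that the dual chain exists, and makes the pairing triangular, however often the bar winds around the circle.

## 2. Splitting off a bar

**Lemma 1.** *A representation that is not invertible has a bar as a direct summand.*

*Proof.* We may assume $\ker\beta\ne0$. Indeed, if $\ker\alpha\neq0$, pass to the reflected representation $V'_x=V_{-x}$, which exchanges $\alpha$ and $\beta$. If both maps are injective, then $\dim W>\dim E$, so $\beta^*$ has a kernel. In that case pass to the dual representation $V'_x=V_{1-x}^*$, with maps $\alpha^*,\beta^*$. Both operations are involutions that preserve direct sums and take bars to bars.

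**Where to stop.** Define graded subspaces of $E$ by
$$K_0=0,\qquad K_{j+1}=\beta^{-1}(\alpha K_j).$$
By induction, $K_j\subset K_{j+1}$. If $\alpha$ maps $K_j$ injectively into $\beta E$, then
$$\dim K_{j+1}=\dim K_j+\dim\ker\beta>\dim K_j.$$
This cannot happen for every $j$. Let $n\ge1$ be least such that $\alpha$ does not map $K_n$ injectively into $\beta E$. Choose a nonzero homogeneous $e_n\in K_n$ such that $w_n=\alpha e_n$ is either zero or outside $\beta E$. By minimality, $e_n\notin K_{n-1}$ and $\alpha K_{n-1}\subset\beta E$.

**The two chains.** For $j=n,n-1,\dots,1$ we construct $e_j\in E$ and $\varphi_j\in E^*$ with
$$e_j\in K_j,\qquad\varphi_j(e_j)=1,\qquad\varphi_j(K_{j-1})=0.\tag{$*_j$}$$

If $w_n=0$, take any $\varphi_n$ satisfying $(*_n)$. Otherwise take $\psi_n\in W^*$ with $\psi_n(w_n)=1$ and $\psi_n\beta=0$, and put $\varphi_n=\psi_n\alpha$. This also satisfies $(*_n)$.

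Now suppose $(*_{j+1})$ holds, with $j\ge1$. Since $e_{j+1}\in K_{j+1}$, there is $e_j\in K_j$ with
$$w_j:=\alpha e_j=\beta e_{j+1}.$$
The functional $\varphi_{j+1}$ vanishes on $K_j$, which is the kernel of the map $E\to W/\alpha K_{j-1}$ induced by $\beta$. So it factors through that map: there is $\psi_j\in W^*$ with
$$\psi_j\beta=\varphi_{j+1},\qquad\psi_j(\alpha K_{j-1})=0.$$
Put $\varphi_j=\psi_j\alpha$. It vanishes on $K_{j-1}$, and $\varphi_j(e_j)=\psi_j(\beta e_{j+1})=1$. Thus $(*_j)$ holds.

All the maps and subspaces involved are graded. At each choice we may therefore keep only the component of the relevant degree. Then every $e_j$ and $w_j$ is homogeneous, and every functional vanishes outside a single degree.

**The splitting.** Let $n'=n-1$ if $w_n=0$, and $n'=n$ otherwise. Consider the graded subspaces
$$E'=\langle e_1,\dots,e_n\rangle,\quad W'=\langle w_1,\dots,w_{n'}\rangle,\qquad E''=\bigcap_{j=1}^{n}\ker\varphi_j,\quad W''=\bigcap_{j=1}^{n'}\ker\psi_j.$$
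By $(*_j)$, we have $\varphi_j(e_i)=0$ for $i<j$, and $\varphi_j(e_j)=1$. Also $\psi_j(w_i)=\varphi_j(e_i)$ for $i,j\le n'$. Both pairing matrices are therefore unitriangular. It follows that the listed vectors are bases of $E'$ and $W'$, and that
$$E=E'\oplus E'',\qquad W=W'\oplus W''.$$
We have $\psi_j\alpha=\varphi_j$, and $\psi_j\beta$ is $\varphi_{j+1}$ or $0$. Hence $\alpha$ and $\beta$ map $E''$ into $W''$. Finally, $e_1\in K_1=\ker\beta$, so $(E',W')$ is the bar
$$0\xleftarrow{\beta}e_1\xrightarrow{\alpha}w_1\xleftarrow{\beta}e_2\xrightarrow{\alpha}\cdots\xleftarrow{\beta}e_n\xrightarrow{\alpha}w_n.\qquad\square$$

Induction on the total dimension now gives the existence part of Theorem A. We prove (1)–(3) for *every* such decomposition, so uniqueness can wait until §5.

## 3. One exact sequence

We first record the routine consequence of tameness that underlies the definition of $\rho_r$. This is our only use of (T1) and (T2).

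**Lemma 2.** *Let $A$ be an open arc and $\theta\in A$. If $A\setminus\{\theta\}$ misses $S$, then $X_\theta\subset X_A$ induces an isomorphism in homology.*

*Proof.* Call an arc $C\subset S^1\setminus S$ *plain* if $X_t\subset X_C$ is a homology isomorphism for all $t\in C$. An arc inside a neighbourhood as in (T2) is plain. By Mayer–Vietoris, an arc is plain if it is the union of two relatively open plain subarcs with nonempty plain intersection. By induction on the size of a finite cover, all compact arcs in $S^1\setminus S$ are plain. Since singular chains have compact support, all arcs in $S^1\setminus S$ are plain. This settles the case $\theta\notin S$.

If $\theta\in S$, take $U$ from (T1), and an open arc $A'$ with $\theta\in A'\subset A\cap U$. For $N=A$ or $N=U$, excision gives
$$H_*(X_N,X_{A'})\cong H_*(X_{N\setminus\theta},X_{A'\setminus\theta})=0,$$
because on each side of $\theta$ we have two nested plain arcs. So $X_{A'}\subset X_A$ and $X_{A'}\subset X_U$ are homology isomorphisms, and (T1) finishes the proof. $\square$

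For $i\in\mathbb Z/m$, let $C_i$ be the arc $(s_{i-1},s_i)$. Choose small disjoint open arcs $A_i\ni s_i$. The two halves of $A_i\setminus\{s_i\}$ are $A_i^-\subset C_i$ and $A_i^+\subset C_{i+1}$. By Lemma 2, inclusions identify
$$V_{2i}=H_r(X_{A_i}),\qquad V_{2i-1}=H_r(X_{C_i})=H_r(X_{A_i^-})=H_r(X_{A_{i-1}^+}).$$
In particular, $H_r(X_\theta)=V_x$ whenever $\theta\in c_x$. The maps $\alpha$ and $\beta$ of $\rho_r$ are those induced by $A_i^-\subset A_i$ and $A_i^+\subset A_i$.

Put $M_r=\alpha-\beta:E\to W$. Cover $X$ by the preimages of $\bigcup A_i$ and $\bigcup C_i$. In degree $r$, the Mayer–Vietoris map out of the intersection is
$$E\oplus E\to W\oplus E,\qquad(v,v')\mapsto(\alpha v+\beta v',\ v+v').$$
With $z=v+v'$, this reads $(v,z)\mapsto(M_rv+\beta z,\ z)$. Its kernel is therefore isomorphic to $\ker M_r$, and the inclusion of $W$ identifies its cokernel with $\operatorname{coker}M_r$. We obtain the exact sequence
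$$0\to\operatorname{coker}M_r\to H_r(X)\to\ker M_{r-1}\to0,\tag{4}$$
in which the injection is induced by the inclusions $X_{A_i}\subset X$.

Define $q_x:V_x\to\operatorname{coker}M_r$ to be the quotient map for even $x$, and $q_{x+1}\alpha$ for odd $x$. For $\theta\in c_x$, the map $H_r(X_\theta)\to H_r(X)$ is $q_x$ followed by the injection in (4). So it has the same rank as $q_x$.

## 4. Proof of Theorem B

The maps $M=\alpha-\beta$ and $q_x$ are defined for every representation and respect direct sums. Fix $\theta\in c_x$. We claim that the summands contribute as follows, where $u$ is the number of Jordan cells with $\lambda=1$.

| Summand | $\dim V_x$ | $\dim\operatorname{coker}M$ | $\dim\ker M$ | $\operatorname{rank}q_x$ |
|---|---|---|---|---|
| closed bar | $n_\theta(I)$ | $1$ | $0$ | $\min(1,n_\theta(I))$ |
| half-open bar | $n_\theta(I)$ | $0$ | $0$ | $0$ |
| open bar | $n_\theta(I)$ | $0$ | $1$ | $0$ |
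| invertible | $\sum k$ | $u$ | $u$ | $u$ |

The values of $\dim V_x$ follow from the definitions.

**Bars.** The cokernel of $M$ is generated by the $b_y$ with $y\in I$ even, subject to $b_{y-1}=b_{y+1}$ for each odd $y\in I$. The interior relations identify all the generators, and an open end sets them to zero. So the cokernel has dimension $1$ for a closed bar and $0$ otherwise. For a closed bar, $q_x$ sends every basis vector of $V_x$ to the common generator. The values of $\dim\ker M$ follow from rank–nullity, since $\dim E-\dim W$ is $-1$, $0$ and $1$ in the three rows.

**Invertible representations.** Here $Mv=0$ says that $v$ is fixed by $\beta^{-1}\alpha$, a map of degree $2$. Such a $v$ is determined by its component in $V_1$, which can be any vector fixed by $T$. Hence $\dim\ker M=\dim\ker(T-1)=u$. The cokernel has the same dimension, because $\dim E=\dim W$. In the cokernel, $w$ and $\alpha\beta^{-1}w$ have the same class. Every class can thus be represented in any prescribed even degree, so each $q_x$ is onto.

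Now sum over the summands. The column $\dim V_x$ gives (1). The next two columns, for $\rho_r$ and $\rho_{r-1}$ respectively, give (2) by the sequence (4). The last column gives (3). $\square$

A tame real-valued map on a compact space can be viewed as a circle-valued map with an empty fibre. By (1) it has no Jordan cells, so (1) and (2) also give [BD, Corollary 3.4].

## 5. Uniqueness of the invariants

It remains to show that the bars and the monodromy do not depend on the decomposition. We use two standard ideas: inclusion–exclusion on ranks (compare [KM]) and the regular part of a linear relation (compare [BH2]).

A *thread* over an interval $J\subset\mathbb Z$ is a sequence $(v_x)_{x\in J}$, with $v_x\in V_x$, such that $\alpha v_x=v_{x+1}$ and $\beta v_x=v_{x-1}$ for odd $x$. Each equation is imposed when both its indices lie in $J$. Threads in a direct sum are sums of threads in the summands.

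In an invertible representation, any one term of a thread can be prescribed freely, and it determines the rest.

In $B(I)$, write $v_x=\sum_h\gamma_{h,x}\,b_{x-2mh}$, summed over the translates $I_h=I+2mh$ that contain $x$. The thread equations do not mix different values of $h$. They say that $\gamma_{h,x}$ is a constant $\gamma_h$ on $J\cap I_h$, and that $\gamma_h=0$ if $J$ contains a closed end of $I_h$ together with its outer neighbour. In particular, $\gamma_h$ is free when $J\subset I_h$.

**The bars.** For integers $a\le b$, let $v$ range over the threads over $[a,b]$, and put
$$N(a,b)=\dim\{v_a\}-\dim\{v_a:v_b=0\}.$$
By the descriptions above, the invertible summand contributes a constant to $N(a,b)$. A bar contributes the number of its translates that contain $[a,b]$. So the multiplicity of $B([a,b])$ in any decomposition is
$$N(a,b)-N(a-1,b)-N(a,b+1)+N(a-1,b+1).$$

**The monodromy.** Let $D\subset V_1$ consist of the terms $v_1$ of threads over $\mathbb Z$. Let $D_0\subset D$ consist of those coming from finitely supported threads. For a bar we have $D=D_0$, since we can set $\gamma_h=0$ whenever $1\notin I_h$. For an invertible representation we have $D=V_1$ and $D_0=0$. In any decomposition, therefore, $D/D_0$ is the degree-one space of the invertible summand, and the monodromy is the map $[v_1]\mapsto[v_{2m+1}]$. This description makes no reference to the decomposition, and Theorem A is proved. $\square$

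Uniqueness shows that bars are indecomposable, and an invertible representation decomposes exactly as its monodromy does. Hence $\mathcal B_r$ and $\mathcal J_r$ are the invariants that [BD] defines through indecomposable summands.
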